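# Deterministic subquadratic computation of the Fréchet distance between closed polygonal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fréchet distance between closed polygonal curves with $m\le n$ vertices can be compared with a given number in $O(mn)$ time. This result is strengthened in two ways. First, the distance itself is computed deterministically in $O(mn\lambda^3/\log^2n)$ time, where $\lambda=\log(n/m)+\log\log n$. The algorithm also applies to open curves, for which the known subquadratic algorithms are randomized. Second, for curves of very different sizes the comparison is done in $O(mn\log\log n/\log n+n^{3/2}\log^{O(1)}n)$ time. This is $o(mn)$ down to $m=\sqrt n\log^{O(1)}n$.

## 1. Introduction

Alt and Godau [1] showed how to test in $O(mn\log mn)$ time whether two closed polygonal curves are within Fréchet distance $\varepsilon$. Schlesinger, Vodolazskiy and Yakovenko [2] reduced this to $O(mn)$. Inserted into the parametric search of [1], their test yields the distance in $O(mn\log mn)$ time. The discrete variant of the distance takes $O(mn\log^*mn)$ time [3].

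Faster algorithms are known for open curves [4, 5, 6]. For $m=n$, Chan and Hair [6] give a deterministic test in $O(n^2(\log\log n)^2/\log^2n)$ time. They compute the distance by a Las Vegas algorithm in $n^2(\log\log n)^{O(1)}/\log^2n$ time. To our knowledge, no deterministic bound below $O(n^2\log n)$ has been published for computing the distance, for either open or closed curves. A strongly subquadratic algorithm for open curves would refute the Strong Exponential Time Hypothesis [7].

We compute the distance deterministically in subquadratic time, and we improve the bound of [2] over a polynomial range of sizes. Several ingredients come from earlier work.

- The crossing argument and the constancy of extreme endpoints on cell sides come from [1, 2].
- Two-level table lookup, with blocks encoded by sign vectors, comes from [4, 5, 6].
- From [6] we take the plan of making a few expensive tests, after which most blocks are fixed and answer reachability queries quickly.
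- Following a staircase through pairs of blocks is familiar from algorithms for 3SUM [8].

The main new point is the treatment of long straight stretches of a path. Pairs of blocks handle all but the longest stretches, and the longest ones are rare.

Sections 2–4 fix the model and the properties of reachability. Section 5 reduces the test to $O(n)$ numbers on the border of the diagram, and Section 6 computes them in two ways. Section 7 finds the distance. Section 8 states the result.

## 2. Problem definition

The dimension $k$ is fixed and $\mathbb R^k$ is Euclidean.

**Definition 1.** A closed polygonal curve $X$ with vertices $x_0,\dots,x_m=x_0$ is the $m$-periodic map $f_X:\mathbb R\to\mathbb R^k$ that equals $x_i$ at $i$ and is affine between integers. A traversal of $X$ is a map $f_X\circ\omega$, where $\omega:[0,1]\to\mathbb R$ is continuous and non-decreasing and $\omega(1)=\omega(0)+m$.

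**Definition 2.** The Fréchet distance $\delta(X,Y)$ is the minimum of $\max_\theta|\varphi(\theta)-\psi(\theta)|$ over traversals $\varphi$ of $X$ and $\psi$ of $Y$.

The curve $Y$ has $n\ge m$ vertices, and $n$ exceeds a suitable constant. The *test at threshold* $t$ decides whether $\delta(X,Y)^2\le t$.

The machine performs real arithmetic, comparisons and square roots in constant time. As in [5, 6], it also has integer words of $\Theta(\log n)$ bits with the usual operations and table lookup. Reals are never rounded to integers.

## 3. The free space diagram

**Definition 3.** A *diagram* is a rectangle of unit cells in which each row and each column has a set of real *levels*. Every cell side has a *door*: a closed, possibly empty, interval of levels of its row (for a vertical side) or its column (for a horizontal side).

A *point* is a side together with a level in its door. An *arc* leads from a point on the left or bottom side of a cell to a point on its right or top side. If these two sides are opposite, the level must not decrease. We write $p\to q$ if a path of zero or more arcs leads from $p$ to $q$.

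On one side, "lower" and "higher" always refer to levels. A lower point has every outgoing arc of a higher one, and a higher point has every incoming arc of a lower one.

Let $V(i,j)$ be the side on vertical line $i$ in row $j$, and $H(i,j)$ the side on horizontal line $j$ in column $i$. Cell $(i,j)$ has right side $V(i,j)$ and top side $H(i,j)$.

In the *real diagram* of $X,Y,t$, the $m$ columns are the edges of $X$ and the $n$ rows are the edges of $Y$. The door of a vertex $x$ on an edge $E:[0,1]\to\mathbb R^k$ of the other curve is $\{\theta:|x-E(\theta)|^2\le t\}$. Opposite borders have the same doors.

**Lemma 1.** The test is positive if and only if there are a bottom point and a right point such that the first reaches the second, and the left copy of the second reaches the top copy of the first.

*Proof.* By [1, Lemma 9], the test is positive exactly when the free space $\{(u,v):|f_X(u)-f_Y(v)|^2\le t\}$ contains a monotone curve from some $(u,0)$ to $(u+m,n)$. The free space is convex in each cell, so the two paths give such a curve.

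Conversely, continue such a curve periodically. Record the first moment at which it meets each grid line, putting vertical lines first in ties. The recorded points form a periodic path of arcs. Cut one period at the lines $v=0$, $u=m$ and $v=n$, after shifting by a multiple of $m$ if necessary. ∎

Fix a row or a column, and number its doors by the lines on which they lie. A pair $z\le z'$ is *bad* if one of the two doors is empty, or the lower end of door $z$ exceeds the upper end of door $z'$. A range $[s,c]$ is *open* if it contains no bad pair. Equivalently, non-decreasing levels can be chosen in its doors. The least possible last level is then the largest lower end in the range.

Let $\beta(s)$ be the least $c\ge s$ for which $[s,c]$ is not open. If there is none, let $\beta(s)$ be the number of the last line plus one. The function $\beta$ is non-decreasing.

A *run* of a path is a maximal stretch of parallel sides. A sequence of sides, each leading to the next across a cell, carries a path exactly when all its runs are open.

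This suggests a second diagram. In the *integer diagram*, the door on line $c$ consists of the levels $-s$ such that $0\le s\le c$ and $[s,c]$ is open. We call $s$ the *start* of the point. The same sequences of sides carry paths in both diagrams.

If the last run of such a sequence is $[s,c]$, its lowest final point in the integer diagram has start $s$. In the real diagram its lowest final level is the largest lower end in $[s,c]$, which does not increase with $s$. Hence lowest reachable points can be found in the integer diagram and then converted.

## 4. Formal properties of reachability

Draw a diagram by mapping the levels increasingly into the interior of each side, using one map per row or column. Arcs become segments. The arcs of a cell are exactly the pairs $p\le q$, in both coordinates, with $p$ on its left or bottom side and $q$ on its right or top side.

Write $p\preceq p'$ if $p$ is neither to the right of $p'$ nor below it.

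**Lemma 2.** If $p\preceq p'$, $q'\preceq q$, $p\to q$ and $p'\to q'$, then $p\to q'$ and $p'\to q$.

*Proof.* Both paths lie in the rectangle whose horizontal extent is that of the first path and whose vertical extent is that of the second. They cross it in different directions, so they meet. If they share a point of the diagram, exchange their tails there. Otherwise two arcs $a\to b$ and $a'\to b'$ meet at some $z$ inside one cell. Then $a\le z\le b'$ and $a'\le z\le b$, so $a\to b'$ and $a'\to b$ are arcs. ∎

For a rectangle of cells, the points on its left and bottom borders are *entries*, and those on its top and right borders are *exits*. Both sets are linearly ordered by $\preceq$. An entry $p$ is *live* if it reaches an exit. In that case $\operatorname{first}(p)$ and $\operatorname{last}(p)$ denote the extreme exits it reaches. An exit is *reachable* if some entry reaches it.

**Lemma 3.**

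1. A live entry $p$ reaches a reachable exit $q$ if and only if $\operatorname{first}(p)\preceq q\preceq\operatorname{last}(p)$.
2. The function $\operatorname{first}$ is non-decreasing on live entries.
3. It is constant on the live entries of one vertical side.

*Proof.* For part 1, necessity is clear. For sufficiency, let an entry $p'$ reach $q$. Apply Lemma 2 to this path and to $p\to\operatorname{first}(p)$ if $p'\preceq p$, or to $p\to\operatorname{last}(p)$ otherwise.

For part 2, if $p\preceq p'$ and $\operatorname{first}(p')\prec\operatorname{first}(p)$, then Lemma 2 gives $p\to\operatorname{first}(p')$, a contradiction.

For part 3, let $p'$ be the lower of two live points. It has all outgoing arcs of $p$, so $\operatorname{first}(p')\preceq\operatorname{first}(p)$. Part 2 gives the reverse inequality. ∎

## 5. Testing the similarity from the border data

Rows are numbered upwards.

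**Definition 4.** The *border data* of a diagram consist of:

- the sets $T_i$ of points on top side $i$ that are reachable from the left border, each given by its lowest point;
- for each $j$, the leftmost top point $g(j)$ reachable from the left sides $1,\dots,j$, if there is one.

We may exchange the two curves, reverse both, or do both. Together with the original, this gives four *orientations*. Doing both yields the following data of the original diagram: the sets $L_j$ of points on left side $j$ that reach the top, and the uppermost left point $g^*(i)$ that reaches one of the top sides $i,\dots,m$.

**Lemma 4.** A point $p$ of left side $j$ reaches a point $q$ of top side $i$ if and only if
$$p\in L_j,\qquad q\in T_i,\qquad g(j)\preceq q,\qquad g^*(i)\preceq p .$$

*Proof.* Necessity is clear. If $p\in L_j$, then $\operatorname{first}(p)=g(j)$ by parts 2 and 3 of Lemma 3. So $p\to g(j)$, and symmetrically $g^*(i)\to q$. Now apply Lemma 2. ∎

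**Lemma 5.** Given the border data in all four orientations, the test takes $O(n\log n)$ time. Its answer depends only on the sides containing these $O(n)$ points and on the order of their levels.

*Proof.* Identify opposite borders. Apply Lemma 4 to the left-to-top path of Lemma 1, and its transpose to the bottom-to-right path. The resulting conditions have this form, for some $i$ and $j$:

- the point on the horizontal border lies in an interval $C_i$ of side $i$ and in a border interval depending only on $j$;
- the point on the vertical border lies in an interval $R_j$ of side $j$ and in a border interval depending only on $i$.

All interval ends are border data. For each $j$, the indices $i$ that allow the first condition form a range among the non-empty $C_i$. Likewise each $i$ gives a range among the non-empty $R_j$. Sorting and binary search find these ranges. We need a pair $(i,j)$ in which each index lies in the range of the other. Sweep over $i$, keeping in a search tree the indices $j$ whose range contains $i$. ∎

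## 6. Obtaining the border data

### 6.1. The general scheme

Cut each curve into *blocks* of $B$ edges, the last possibly shorter. A block is identified with the range $[a,a']$ of its vertices. The product of two blocks is a *box*. The same blocks are used in all orientations.

We work in the integer diagram. The *span* of an entry with start $s$ is the last line $c$ of the rectangle under consideration for which $[s,c]$ is open.

Two known facts are needed.

**(F1)** Given $N$ polynomials of bounded degree in a bounded number of variables, deterministic preprocessing in $N^{O(1)}$ time produces a list of distinct sign vectors. The sign vector of any query point is then found in that list in $O(\log N)$ time. This is point location among hyperplanes [9], after replacing monomials by new variables.

**(F2)** Any $N$ polynomials of bounded degree in $r$ variables have at most $(O(N))^r$ sign vectors [10].

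**Types.** The *type* of an edge with respect to a set $S$ of vertices records which of their doors are empty, and the order, with ties, of the ends of the others. By quantifier elimination, the part concerning two vertices is determined by the signs of a fixed finite family of polynomials in the two vertices, the edge and $t$.

By (F1), after $|S|^{O(1)}$ preprocessing, a type is found in $O(\log|S|)$ time as a number of $O(\log|S|)$ bits. Information that depends only on the type can be tabulated. Table entries that never occur are filled arbitrarily.

**Range queries.** Find the type of every edge with respect to every block of the other curve. For each edge, build a balanced tree over these blocks. A node records whether its range is open and, if so, which doors have the largest lower end and the smallest upper end.

Two adjacent records are combined with three comparisons. Records for parts of a block are tabulated by type. Apart from the $nB^{O(1)}$ preprocessing, construction takes $O((mn/B+n)\log B)$ time.

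The record of any range now costs $O(\log n)$ comparisons. This converts a start into a real level. Binary search gives a value of $\beta$, or a span, with $O(\log^2n)$ comparisons.

**Pairs of blocks.** Fix an edge. For blocks $J=[a,a']$ and $J'$ of the other curve and $s\in J$, let $\beta_{J,J'}(s)$ be the least $z'\in J'$ that forms a bad pair $(z,z')$ with some $z\in[s,a']$. Put $\beta_{J,J'}(s)=\infty$ if there is none. This function depends only on the type with respect to $J\cup J'$. Call $(J,J')$ *essential* if $J'$ meets $[\beta(a),\beta(a'))$.

**Lemma 6.** For any block size, an edge has at most a constant times as many essential pairs as the other curve has blocks. For $s\in J=[a,a']$,
$$\beta(s)=\min\Big\{\beta(a'),\ \min_{(J,J')\text{ essential}}\beta_{J,J'}(s)\Big\}.$$

*Proof.* The intervals $[\beta(a),\beta(a'))$ are disjoint, which gives the count. Every term on the right is at least $\beta(s)$. If $\beta(s)<\beta(a')$, then a bad pair $(z,\beta(s))$ with $z\ge s$ has $z<a'$. A block containing $\beta(s)$ is therefore essential and attains the minimum. ∎

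**Scans.** Put $w=\lfloor\eta\log n/\log B\rfloor$ for a small constant $\eta$, and suppose $1\le w\le B$. A *scan* is a procedure with $O(\log B)$ bits of memory that makes $O(B)$ steps. It reads and writes a constant number of arrays through one-way heads, and array entries have $O(\log B)$ bits.

Pack $w$ entries into a word. Tabulate the effect of $w$ steps as a function of the memory and the next $w$ entries under each head. The scan then takes $O(B/w)$ time. If one step can be evaluated in $B^{O(1)}$ time, the table costs $B^{O(w)}$. We choose $\eta$ so that every such quantity below is $O(n^{1/4})$. A separate table can therefore be afforded for each block.

### 6.2. The pass by columns

**Lemma 7.** The border data can be found in $O(mn\log\log n/\log n+n^{3/2}\log^{O(1)}n)$ time in each orientation.

*Proof.* Let there be $\mu$ columns and $\nu$ rows, with $\{\mu,\nu\}=\{m,n\}$. Take $B=\lceil\log^4n\rceil$, so that $w=\Theta(\log n/\log\log n)$ and $B/w\ge\log^2n$.

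*Reachable sides.* Let $r_i$ be the set of rows $j$ for which $V(i,j)$ is reachable from the left border. Process the boxes from bottom to top and from left to right. Between boxes, each row and column keeps the start of its lowest reachable point, if any. On entering a box, compute the spans of these points in $O(B\log^2n)$ time.

Inside the box, a row or column keeps its span, and also its start if that lies in the box. The old spans tell which of the two entry sides of cell $(i,j)$ are reachable. If the bottom side is reachable, the row receives start $i$ and the corresponding span. If the left side is reachable, the column receives start $j$ and the corresponding span. An empty door is given the preceding line as its span. Nothing else changes.

One column of a box takes two scans. The first uses the column's type and the table for the block of rows to list the spans of all starts in the column. The second uses the table for the block of columns. It reads this list, the packed row types and the row states, and applies the rule above. We obtain all $T_i$, and all $r_i$ as packed arrays, in $O(mn/w+n^{3/2})$ time.

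*Tokens.* Let $\tau_i(j)$ be the uppermost row whose side on line $i$ is reachable from the left sides $1,\dots,j$. Write $\beta_i$ for the function $\beta$ of column $i$, and put $s=\tau_{i-1}(j)$. We claim
$$\tau_i(j)=\max\{j'\in r_i:\ j'\le\beta_i(s)\},\tag{1}$$
where both sides may be undefined.

A path from those left sides crosses line $i-1$ in a row at most $s$, so it crosses line $i$ in a row at most $\beta_i(s)$. Conversely, let $j'\in r_i$ and $j'\le\beta_i(s)$. If $j'>s$, a vertical run from row $s$ reaches $V(i,j')$.

If $j'\le s$, take a path from the left border to $V(i,j')$, and suppose that it begins above side $j$. Let $z$ be its point on line $i-1$, and let $z_0$ be a point in row $s$ of that line reached from the sides $1,\dots,j$. If $z_0\preceq z$, Lemma 2 shows that these sides reach $z$. Otherwise $z_0$ is a lower point on the same side as $z$, and has all its outgoing arcs. This proves (1).

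At the first $i$ with $\beta_i(\tau_{i-1}(j))=\nu+1$, the point $g(j)$ lies on top side $i$ and has start $\tau_{i-1}(j)$.

Represent each distinct value of $\tau_i$ by a *token* in a packed bit array. Each token serves a range of indices $j$. Keep these ranges in a balanced tree indexed by token rank. By (1), a column first *raises* each token from $s$ to $\beta_i(s)$, and then *drops* it to the nearest row of $r_i$ at or below it.

A token *vanishes* when it reaches the top, finds no row, or collides with its neighbour. In the last case their ranges are merged. At most $\nu$ tokens ever vanish.

Dropping is done by downward scans with a carry bit. For raising, put $\Lambda=\sqrt n$. Preprocess every pair of blocks at distance at most $\Lambda$, storing the packed array $\beta_{J,J'}$ for each type. This takes $n^{3/2}\log^{O(1)}n$ time.

In a given column, compute $\beta_i$ at the block ends. For each $J=[a,a']$, go through the essential blocks $J'$ within distance $\Lambda$ in increasing order. Find the type with respect to $J\cup J'$. Then scan $J$ and $J'$ together, moving each unmoved token with $\beta_{J,J'}(s)<\beta_i(a')$ to that row. By Lemma 6 this row is $\beta_i(s)$. Treat the remaining tokens of $J$ individually, in $O(\log^2n)$ time each.

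Tokens are handled in order, so counting them gives their ranks. A table entry is marked if a token vanishes during its $w$ steps. These steps are then replayed singly, and the tree is updated. All replays together cost $O(n\log^2n)$. The other scans cost $O(\nu/w+B)$ per column, by Lemma 6.

*Tokens treated individually.* Such a token has $\beta_i(s)=\beta_i(a')$ or $\beta_i(s)-s>\Lambda$. In each block, all but at most one token of the first kind vanish, so their cost is already within the bound.

For the second kind, consider the sum of the rows of all tokens. It always lies between $0$ and $O(\nu^2)$. Vanishing tokens decrease it by $O(\nu^2)$ in total. The tokens that survive a drop fall through disjoint intervals, so their drops decrease it by at most $\nu$ per column. Hence all raises total $O(\nu^2+\mu\nu)=O(n^2)$. Only $O(n^2/\Lambda)=O(n^{3/2})$ of them exceed $\Lambda$. ∎

### 6.3. Reachability inside a box

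The *structure* of a box answers two queries in constant time:

- for an entry $p$ with known span, whether it is live and, if so, $\operatorname{first}(p)$ and $\operatorname{last}(p)$;
- for an exit side, its lowest reachable point, if any.

If $\operatorname{first}(p)$ lies on a vertical side, it is the highest point of that side, and only the side is reported. The same applies to $\operatorname{last}(p)$ on a horizontal side. Any other reported point either has its start in the box or continues $p$ straight across and inherits its start.

The structure therefore depends only on the types of the rows and columns of the box. Tabulating all answers by graph search builds it in $O(B^{c_0})$ time, for an absolute constant $c_0$.

**Lemma 8.** If $\log n\le B\le m$ and $w\ge1$, the structures of all boxes in all orientations can be built in $O(m n/w^2+mn\log n/B+n^{5/4})$ time.

*Proof.* Cut each box into vertical *slabs* of at most $w$ columns.

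*Signatures.* Fix a block of rows. The open ranges inside a slab are determined by two kinds of information. The first is the types of its columns. The second is, for every pair of its at most $w+1$ vertices, the relative position of their doors in each of the $B$ rows. For one pair, (F1) finds the latter in $O(\log B)$ time as one sign vector.

Call this list of $O(w^2)$ sign-vector numbers the *signature* of the slab. It is determined by the signs of $B^{O(1)}$ polynomials in $O(w)$ variables. By (F2), only $B^{O(w)}$ signatures occur for one block of rows. Number them using a trie. Finding all signatures costs $O(mn\,w\log B/B+n^{5/4})$.

For each block and each signature that occurs, we can afford scan tables and tables for the $B^{O(1)}$ reachability questions inside the slab that are used below.

*Records.* Call a point of the box *live* if it reaches an exit of the box. Let $i_1$ be the right line of the box. For a side $V(a,j)$ with a live point, define a record $(d_a(j),F_a(j))$ as follows.

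- The number $d_a(j)$ is the least $c\ge a$ such that $c=i_1$ or $H(c+1,j)$ has a live point. A point of $V(a,j)$ with start $s$ is live exactly when $[s,d_a(j)]$ is open.
- The value $F_a(j)$ is the first exit reached by the live points of the side, reported as above. It is common to them by Lemma 3.

On line $i_1$, the record consists of $i_1$ and the side itself. Relative to the box, a record has $O(\log B)$ bits. We compute the records on slab borders from right to left. Consider a slab between lines $a<a'$.

*First scan.* For every row, find the least $h(j)\in[a,a']$ such that $[h(j),d_{a'}(j)]$ is open. Put $h(j)=\infty$ if the row has no record. This scan reads the packed row types and uses the table for the block of columns. A point of $V(a',j)$ with start $s\ge a$ is live exactly when $s\ge h(j)$.

*Second scan.* Call row $j$ a *target* if an entry of the slab reaches a live point of $V(a',j)$. The lowest point of this side reachable from the slab's entries has start at least $a$, and is determined by the signature. So the signature and $h(j)$ decide whether $j$ is a target. For each $j$, store the triple
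$$U(j)=(j^*,h(j^*),F_{a'}(j^*)),$$
where $j^*$ is the uppermost target with $j^*\le j$, if one exists.

*Evaluating an entry.* Let $p$ be an entry of the slab that reaches an exit of the slab. If its first exit from the slab is on the top, this is also its first exit from the box. In that case let $G$ be the set of top exits of the slab.

Otherwise its first exit from the slab is the highest point of some $V(a',j')$. Read $j^*$ from $U(j')$, and let $G$ be the set of live points of $V(a',j^*)$. If there is no such $j^*$, then $p$ is not live.

Any live point that $p$ reaches on line $a'$ lies in a target row at most $j^*$. If it lies below row $j^*$, part 1 of Lemma 3, applied to the slab, shows that $p$ also reaches $G$. Thus $p$ is live exactly when it reaches $G$. Its first exit from the box is then $F_{a'}(j^*)$, by parts 2 and 3.

For a bottom entry with known span, or for the lowest point of a left side, reachability of $G$ is determined by the signature, $j^*$ and $h(j^*)$.

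*Updating $d$.* Suppose that the lowest point $p$ of $V(a,j)$ is live. We claim that $d_a(j)$ is the least $c\in[a,a')$ for which a point of $H(c+1,j)$ reaches $G$, and equals $d_{a'}(j)$ if there is none.

Every point that reaches $G$ is live. It remains to consider $c=d_a(j)<a'$ and show that the lowest point $z$ of $H(c+1,j)$ reaches $G$. We have $p\to z\to q$ for some live exit $q$ of the slab. If $q\notin G$, then $q$ comes after all of $G$, so $G$ lies above row $j$ or on the top border. A path from $p$ to $G$ therefore leaves row $j$ through a live point $z'$. Minimality of $c$ gives $z\preceq z'$, and Lemma 2 shows that $z$ reaches $G$.

*Third scan.* Apply these rules to the lowest points of all sides $V(a,j)$. By Lemma 3, the index $j'$ is non-decreasing in $j$ wherever it is defined. The array $U$ can therefore be read with a one-way head. This scan produces all records on line $a$.

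There are $O(mn/(wB))$ slabs, each costing $O(B/w)$. Keep their arrays and signatures. The records on the left border give $\operatorname{first}$ for left entries. The evaluation rule gives it for bottom entries in constant time. The transposed computation gives $\operatorname{last}$.

Finally, perform the computation on the reversed box. Its value $d$ for the original side $V(i_1,j)$ is the greatest $s$ such that either $s$ is the left line of the box or $H(s,j-1)$ is reachable from the entries. This is the start of the lowest reachable point of $V(i_1,j)$. Transposition treats the top sides. ∎

### 6.4. The pass by boxes

**Lemma 9.** Suppose that $B\le m$, the blocks have been preprocessed, and the box structures are given. Then the test takes $O(n^2\log^2n/B)$ time.

*Proof.* On each box side of the grid we maintain labelled points. Label $j$ means that the point is reachable from the left sides $1,\dots,j$. For every cell side on a box border, we maintain two properties.

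- Every point reachable from the left sides $1,\dots,j$ is at least as high as a stored point with label at most $j$.
- No stored point is dominated, in both level and label, by another.

Initially left side $j$ stores its lowest point, if any, with label $j$. The bottom border stores nothing.

Each stored label is the least one valid for its point. By Lemma 2, labels are non-increasing along a grid line in the order $\preceq$. They are distinct on one cell side. A grid line therefore holds at most $2n$ points, and all box borders hold $O(n^2/B)$ points.

To process a box, compute the spans of its stored entries and query its structure. By Lemma 3, the exits reached by a live entry $p$ are the reachable exits in $[\operatorname{first}(p),\operatorname{last}(p)]$. On any side, the lowest of them is one of the following:

- $\operatorname{first}(p)$, if that side is horizontal;
- $\operatorname{last}(p)$, if that side is vertical;
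- the lowest reachable point of the side.

Give each candidate of the first two kinds the label of $p$. Give a candidate of the third kind the least label of an entry whose interval contains it, and discard it if there is none. Then remove dominated candidates. This preserves both properties. Sorting and a sweep with a heap take $O(\log n)$ time per candidate, and spans take $O(\log^2n)$ time per entry.

At the end, the lowest stored point on top side $i$ gives $T_i$. The first top point with label at most $j$ is $g(j)$. Do this in all four orientations, convert starts to real levels, and apply Lemma 5. ∎

## 7. Finding the distance

### 7.1. Critical values

For an edge $E$ and a vertex $x$, put $q_x(\theta)=|x-E(\theta)|^2$. The *critical values* of $(E,x,x')$ are:

- $q_x(0)$, $q_x(1)$ and $\min_{[0,1]}q_x$, together with the same numbers for $x'$;
- the common value of $q_x$ and $q_{x'}$ at the root of the affine function $q_x-q_{x'}$, if this function is non-constant.

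On an open interval of thresholds without critical values, the relative position of the two doors is constant. Indeed, emptiness is constant there. Each door end is constantly $0$, constantly $1$, or a continuously moving simple root. Roots for $x$ and $x'$ coincide only at a critical value or when $q_x\equiv q_{x'}$.

Critical values are piecewise rational functions of the input. For a set $S$ of vertices, their order is thus determined by the signs of $O(|S|^4)$ polynomials in $E$. By (F1), after $O(|S|^{c_1})$ preprocessing, any edge obtains in $O(\log|S|)$ time constant-time access to the *sorted list* of its $O(|S|^2)$ critical values. Here $c_1$ is an integer depending only on $k$.

We maintain an open interval $I=(t_1,t_2)$ such that the test is negative at $t_1$ and positive at $t_2$. Initially $t_1=-1$, and $t_2$ is four times the largest squared distance from $x_0$ to a vertex. A test at a threshold in $I$ replaces one end by that threshold. Since $t_1<\delta^2\le t_2$, we have $\delta^2=t_2$ as soon as the answer is constant on $I$.

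Two standard procedures narrow $I$.

**Narrowing by lists** (compare [11]). Given $N$ sorted lists, take the median of the entries of each list that lie in $I$, weighted by their number. Test the weighted median. This round takes one test and $O(N\log n)$ further time. It removes at least a quarter of the entries from $I$.

**Narrowing by simulation** [12]. Suppose that each of $N$ procedures makes at most $D$ comparisons of door ends. Advance them together. At each step, sort the critical values of the pending comparisons and search them with tests until none lies in $I$. After $O(D\log n)$ tests and $O(ND\log n)$ further time, all outputs are constant on $I$.

### 7.2. The three stages

Put
$$K=\lceil(n/m)\log n\rceil,\qquad b=K^5,\qquad B=K^9b^{c_1}.$$
Let $\Lambda$ be a multiple of $B$ within a factor two of $n/(K^2b^{c_1})$. Then $\log n\le K$ and $\log B=\Theta(\lambda)$. Call a cost *negligible* if it is $O(n^2/K^2)$, and note that $n^2/K^2\le mn/\log^2n$.

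Assume $K\le n^\gamma$ for a small constant $\gamma>0$. This ensures that $\Lambda$ exists, Lemma 8 applies, and $n^{5/4}$ and $nB^{O(1)}$ are negligible. Lemmas 8 and 9 give a *full test* in $O(mn\lambda^2/\log^2n)$ time.

**Lemma 10.** If $K\le n^\gamma$, the distance can be found deterministically with $O(\lambda)$ full tests and negligible further work.

*Proof.*

*Stage 1: boxes.* Form the sorted list of critical values for every edge and every block of size $B$. There are $O(n^2/B)$ lists with $O(n^2B)$ entries. After $O(\log B)$ rounds of narrowing by lists, using full tests, at most $n^2/B^{c_0+1}$ entries remain in $I$. Call a box exceptional if one of its lists has such an entry.

Build all structures once more, at the midpoint of $I$. Those of non-exceptional boxes are valid throughout $I$. For a later test, rebuild only the exceptional structures, by graph search in $O(n^2/B)$ time. By Lemma 9 this gives a *cheap test* costing
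$$O(n^2K^2/B).\tag{2}$$

From now on all tests are cheap. After $O(\log n)$ more rounds, no entry remains in $I$. All types and box structures are then constant on $I$. Make the range-query trees constant too, by simulating their construction level by level. This takes $O(\log^2n)$ tests and negligible time.

*Stage 2: runs of length at most $\Lambda$.* Cut the curves into small blocks of size $b$. For every edge, simulate the computation of $\beta$ at all ends of small blocks. There are $O(n^2/b)$ procedures, each making $O(\log^2n)$ comparisons. The cost is $O(\log^3n)$ tests and $O(n^2K^3/b)$ time, which is negligible. The essential pairs of small blocks are now constant on $I$.

Preprocess every pair of small blocks of one curve at distance at most $\Lambda$ for access to sorted critical values. This costs $O(n\Lambda b^{c_1})$, which is negligible. For each edge, take the lists of its essential pairs within that distance. By Lemma 6 there are $O(n^2/b)$ lists. In $O(\log n)$ rounds and negligible further time, remove all their entries from $I$.

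Now consider the formula of Lemma 6. Every term is constant on $I$, except possibly those from distant pairs, which exceed $s+\Lambda$. Hence, for every range of length at most $\Lambda$ in every row and column, whether it is open is constant on $I$.

*Stage 3: longer runs.* Group the boxes into squares of side $\Lambda$, truncated at the border. In each orientation, execute the pass of Lemma 9 along the $O(n/\Lambda)$ anti-diagonals of squares. We maintain that all labelled points produced so far, given by side, start and label, are the same for all $t\in I$.

Before processing an anti-diagonal, simulate the computation of $\beta(s)$ for the start $s$ of every labelled entry of its squares. This takes $O(\log^3n)$ tests.

Consider a labelled point met inside one of these squares. Its start either is inherited from such an entry, or lies inside the square. In the first case its spans have just been made constant. In the second case its spans in the square's boxes depend only on ranges of length at most $\Lambda$, and are constant by Stage 2.

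The pass depends on $t$ only through box structures and spans. It therefore behaves identically on this anti-diagonal for all $t\in I$, and we execute it at the midpoint. The borders of the squares hold $O(n^2/\Lambda)$ labelled points in total, so the further work is negligible.

Finally, simulate the conversion of the $O(n)$ border data to door ends. Simulate their sorting by a network of depth $O(\log^2n)$ [13], followed by comparisons of neighbours to detect ties. By Lemma 5, the answer of the test is now constant on $I$. Return $\sqrt{t_2}$.

The number of cheap tests is $O((n/\Lambda)\log^3n)=O(K^5b^{c_1})$. By (2) and the choice of $B$, their total cost is $O(n^2/K^2)$. ∎

## 8. The result

**Theorem 1.** Let $X$ and $Y$ be closed polygonal curves with $m\le n$ vertices in a Euclidean space of fixed dimension, and put $\lambda=\log(n/m)+\log\log n$. Their Fréchet distance can be computed deterministically in
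$$O\!\left(\frac{mn\,\lambda^3}{\log^2n}\right)$$
time. For $m=\Theta(n)$ this is $O(n^2(\log\log n)^3/\log^2n)$. The same bound holds for open curves.

*Proof.* If $K\le n^\gamma$, apply Lemma 10. Otherwise $\lambda=\Theta(\log n)$ and the bound is $O(mn\log n)$. This is attained by the parametric search of [1], which makes $O(\log n)$ tests and does $O(mn\log n)$ further work, together with the $O(mn)$ test of [2].

For open curves, the argument of Lemma 1 shows that the test is positive exactly when $|x_0-y_0|^2\le t$, $|x_m-y_n|^2\le t$, and a point of $V(0,1)$ reaches $H(m,n)$. The last condition says that the pass of Lemma 9 stores a point with label $1$ on that side. The two squared distances are among the critical values of Stage 1. So Lemma 10 applies with this criterion in place of Lemma 5. The case $K>n^\gamma$ is covered by [1]. ∎

**Theorem 2.** For closed polygonal curves with $m\le n$ vertices in a Euclidean space of fixed dimension, the inequality $\delta(X,Y)\le\varepsilon$ can be decided deterministically in
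$$O\!\left(\frac{mn\log\log n}{\log n}+n^{3/2}\log^{O(1)}n\right)$$
time. It can also be decided in $O(mn\lambda^2/\log^2n)$ time.

*Proof.* The first bound follows from Lemmas 7 and 5. The second is the full test of Section 7.2 when $K\le n^\gamma$, and the bound of [2] otherwise. ∎

Thus the bound $O(mn)$ is improved whenever $m\ge\sqrt n\log^Cn$, for a constant $C$ depending on the dimension. We do not obtain an improvement for $m\le\sqrt n$. In that range a pair of blocks may serve too few edges to repay its preprocessing, and the existence of an $o(mn)$ test is left open.
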